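\documentclass[journal=jpcbfk,manuscript=article]{achemso}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Sharp Limit on the Effect of Composition on the Free Energy of Crystal Nucleation in Alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a lattice model of a supercooled alloy, we determine how far alloying can raise the free energy barrier of crystal nucleation. The model allows for any number of components, arbitrary bond energies, size misfit and surface segregation, and we make no mean-field approximation. We prove that the barrier is at most that of an explicit one-component system. Consider an ideal liquid whose interface with the crystal has no chemical cost of its own. At a given relative supercooling, the barrier then exceeds that of the pure metals by at most the ratio of the entropies of fusion. For $q$ equimolar components this factor is at most $1+(\ln q)/s$, where $sk_B$ is the entropy of fusion of the pure metals, and the constant is optimal. For CuPd it equals $1.63$, below the more than twofold increase found in simulations. Within the model and these conditions, changes in the composition of the nucleus therefore cannot produce that increase. A lower bound shows that an excess cost of about $10$~meV per unlike crystal--liquid contact does produce it.
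\end{abstract}

\section{Introduction}

Crystal nucleation decides whether a liquid alloy turns into a crystal or a glass, and it is very sensitive to composition~\cite{Sosso,Greer}. A striking example was given by Desgranges and Delhommelle~\cite{CuPd}. In simulations of CuPd at a supercooling of 35\%, they obtained a barrier of $75\pm5~k_BT$ for the equimolar alloy, more than double the value for either metal. They ascribed the increase to changes of composition in the core and at the surface of the nucleus. Demixing has also been held responsible for higher barriers in AgPd~\cite{AgPd} and in Lennard-Jones glass formers~\cite{Nandi}. Other simulations emphasize the cost of the crystal--liquid interface~\cite{Russo,Hu}. Still others find that chemical order or composition fluctuations assist nucleation, as in CuAu~\cite{CuAu} and, very recently, FeNi~\cite{Zhai}. Each of these results concerns a particular mixture, and none tells us how large an effect a given mechanism can have.

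The available theories do not answer this question either. Classical treatments of alloy nucleation~\cite{Thompson} need the interfacial free energy as an input. It is usually estimated from the latent heat~\cite{Turnbull}, from the solubility~\cite{Mersmann}, or from bond-counting and monolayer models~\cite{Becker,Eusta}. The closest precedent for a general limit is due to Ingebrigtsen et al.~\cite{Inge}. They argued that any mixture can crystallize within regions that happen to contain a single species, and that this sets a minimum rate. Their argument covers one route to the crystal. It does not relate the barrier of an alloy to that of a pure metal at the same relative supercooling.

Our purpose is to obtain such a relation, in the form of a proved inequality with the best possible constant. We use the bond-counting description of refs~\citenum{Becker,Eusta}, add elastic misfit to it, and bound the full sum over chemical arrangements. The model thus contains every factor considered in ref~\citenum{CuPd}: cohesive energies, surface energies, atomic sizes and demixing. The Gibbs variational principle and the inequalities of Shearer and Hoeffding that we rely on are standard. To our knowledge, the resulting bounds on the barrier and their sharpness are new. They are theorems about the lattice model, not about the embedded-atom potential of ref~\citenum{CuPd}, and we report no simulations.

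In what follows, we first define the model and collect the inequalities that we need. We then derive the upper bound on the barrier and identify the alloys that reach it. Next, we examine the separate roles of the composition of the nucleus and of its interface, and compare with the data on CuPd. The last section summarizes our conclusions.

\section{Theoretical methods}

\subsection{Lattice model for supercooled alloys}

We place the atoms on a face-centered cubic lattice $\Lambda$ of $N$ sites in a periodic cubic box, with coordination number $z=12$. We only use the fact that the symmetry group $\Gamma$ of $\Lambda$ can map any ordered pair of neighbors onto any other, so the proofs also cover the other cubic lattices. Site $i$ carries a species $\sigma_i\in\{1,\dots,q\}$. In the liquid, the species follow the distribution
\begin{equation}
\nu(\sigma)=Z^{-1}\exp\Big(-\sum_i\alpha_{\sigma_i}-\sum_{\av{ij}}L_{\sigma_i\sigma_j}\Big).
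\label{liq}
\end{equation}
Here $\av{ij}$ runs over bonds, $L_{ab}=L_{ba}$ are mixing energies in units of $k_BT$, and the $\alpha_a$ fix the mole fractions $x_a>0$. The liquid is \emph{ideal} if $L=0$.

A crystal nucleus is a set $C$ of $n$ sites, with $p$ internal bonds and $m$ bonds to the liquid, so that $2p+m=zn$. With $\beta=1/k_BT$, the cost of crystallizing $C$ at fixed $\sigma$ is, in units of $k_BT$,
\begin{equation}
U_C(\sigma)=\sum_{i\in C}s_{\sigma_i}-\beta E_C(\sigma)+\sum_{\av{ij}:\,i\in C,\,j\notin C}I_{\sigma_i\sigma_j}.
\label{U}
\end{equation}
The constant $s_a>0$ is the entropy of fusion of metal $a$ in units of $k_B$. The term $I_{ab}$ is the free energy of a contact between a crystal atom $a$ and a liquid atom $b$, and may depend on $T$. The binding energy gained on crystallization is
\begin{equation}
E_C(\sigma)=\max_{\mathbf u,\boldsymbol\varepsilon}\sum_{\av{ij}\subset C}\Big[J_{\sigma_i\sigma_j}-\tfrac12k_{\sigma_i\sigma_j}\big(\mathbf t_{ij}\cdot(\mathbf u_j-\mathbf u_i)+\mathbf t_{ij}\cdot\boldsymbol\varepsilon\,\mathbf t_{ij}-\ell_{\sigma_i\sigma_j}\big)^2\Big],
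\label{E}
\end{equation}
where $\mathbf t_{ij}$ is the unit vector from $i$ to $j$, the $\mathbf u_i$ are displacements and $\boldsymbol\varepsilon$ is a uniform strain. The bond energies $J_{ab}$, stiffnesses $k_{ab}\ge0$ and misfits $\ell_{ab}$ are symmetric and independent of $T$. Apart from $J_{aa}>0$, they are arbitrary. The crystal may therefore be a solid solution, an ordered compound or a nearly pure metal.

Summing over all chemical arrangements, inside and outside the nucleus, gives its free energy
\begin{equation}
F(C)=-\ln\av{e^{-U_C}}_\nu .
\end{equation}
Let $\mathcal S_n$ be the set of connected shapes allowed at size $n$, and let $n_{\max}$ be a fixed size beyond the critical one. The free energy profile and the barrier, both in units of $k_BT$, are
\begin{equation}
G(n)=-\ln\sum_{C\in\mathcal S_n}e^{-F(C)},\qquad W=\max_{1\le n\le n_{\max}}G(n).
\end{equation}
The liquidus temperature $T_L$ is defined by $F(\Lambda)=0$, and $\theta=T/T_L<1$ measures the supercooling. For an ideal liquid $T_L$ exists and is unique, because $-F(\Lambda)$ is convex in $\beta$, negative at $\beta=0$ and unbounded above.

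For a pure metal $a$, the strain $\boldsymbol\varepsilon=\ell_{aa}\mathbf 1$ removes the elastic term. The metal melts at $k_BT_a=zJ_{aa}/2s_a$, and at $T=\theta T_a$ we have $F(C)=\kappa_am-\delta_an$ with
\begin{equation}
\delta_a=s_a\Big(\frac1\theta-1\Big),\qquad \kappa_a=\frac{s_a}{z\theta}+I_{aa}.
\label{pure}
\end{equation}
Its barrier is $W_a=\W(\delta_a,\kappa_a)$, where
\begin{equation}
\W(\delta,\kappa)=\max_n\,[g_n(\kappa)-n\delta],\qquad g_n(\kappa)=-\ln\sum_{C\in\mathcal S_n}e^{-\kappa m(C)} .
\end{equation}
Each $g_n$ is increasing and concave. We call the nuclei \emph{compact} if $\mathcal S_n$ holds a single shape, with the smallest $m$. In that case $\W$ is a maximum of linear functions, so it is convex and homogeneous of degree one. In the \emph{capillarity limit}, the nuclei are compact and large, $m\simeq cn^{2/3}$, and the barrier and critical size take their classical values
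\begin{equation}
\W=\frac{4c^3\kappa^3}{27\delta^2},\qquad n^*=\frac{2\W}{\delta}.
\label{cnt}
\end{equation}

\subsection{Bounding the free energy of a nucleus}

For a distribution $P$, let $S(P)$ be its Shannon entropy, $P_A$ its marginal on the sites $A$, and $D(P\|\nu)=\av{\ln(P/\nu)}_P\ge0$ its relative entropy. We use three facts. The first is the Gibbs variational principle: for every distribution $Q$,
\begin{equation}
F(C)\le\av{U_C}_Q+D(Q\|\nu).
\label{gibbs}
\end{equation}
The second is Shearer's inequality~\cite{Shearer}: if the sets $A_1,\dots,A_M$ cover every site at least $t$ times, then $\sum_kS(P_{A_k})\ge tS(P)$. The images of a set $A$ under $\Gamma$ cover each site $|\Gamma||A|/N$ times. For a $\Gamma$-invariant $P$ this gives
\begin{equation}
S(P_A)\ge\frac{|A|}{N}\,S(P).
\label{shearer}
\end{equation}
The third is that, for a $\Gamma$-invariant $P$,
\begin{equation}
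\av{E_C}_P\ge pJ_P,\qquad J_P\equiv\frac{2\av{E_\Lambda}_P}{zN}.
\label{elastic}
\end{equation}
To prove it, fix $\sigma$ and use the optimal $(\mathbf u,\boldsymbol\varepsilon)$ of the whole lattice as a trial in eq~\ref{E} for each image $gC$. Every bond lies in a fraction $2p/zN$ of these images. The mean of $E_{gC}(\sigma)$ over $g\in\Gamma$ is thus at least $(2p/zN)E_\Lambda(\sigma)$. Averaging over $P$ gives eq~\ref{elastic}, since $\av{E_{gC}}_P$ does not depend on $g$.

Our main trial state is built from the bulk crystal at the liquidus,
\begin{equation}
\mu(\sigma)=\nu(\sigma)\,e^{-U_\Lambda(\sigma)}\quad\text{at }T=T_L .
\end{equation}
This distribution is normalized and $\Gamma$-invariant. Let $y_a$ be its mole fractions, and set $s_y=\sum_ay_as_a$. Let $d_T=D(\mu\|\nu)/N$, with $\nu$ taken at temperature $T$, and let $d_L$ be its value at $T_L$. Since $Nd_L=-\av{U_\Lambda}_\mu$ at $T_L$, we have
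\begin{equation}
\frac{zJ_\mu}{2k_BT_L}=s_y+d_L .
\label{latent}
\end{equation}
For an ideal liquid, $d_T=d$ does not depend on $T$ and $zJ_\mu/2$ is the latent heat per atom. Then $s_y+d$ is the entropy of fusion of the alloy, and $d$ is the part of it that comes from chemical selection and ordering.

\section{Results and discussion}

We first compare the alloy with a one-component system. We write $I_{yx}=\sum_{ab}y_ax_bI_{ab}$ and $L_{yx}=\sum_{ab}y_ax_bL_{ab}$. We denote by $L_\mu$ and $L_\nu$ the averages of $L_{\sigma_i\sigma_j}$ on one bond under $\mu$ and $\nu$. All these quantities are evaluated at $T$.

\begin{theorem}
\label{T1}
For any alloy and any nucleus $C$, $F(C)\le\kappa m-\delta n$, where
\begin{equation}
\delta=\frac{s_y+d_L}{\theta}-s_y-d_T,\qquad
\kappa=\frac{s_y+d_L}{z\theta}+I_{yx}+\chi,\qquad
\chi=L_{yx}-\frac{L_\mu+L_\nu}{2}.
\label{main}
\end{equation}
Consequently $W\le\W(\delta,\kappa)$.
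\end{theorem}

\begin{proof}
We draw the species in $C$ from the crystal and, independently, those outside $C$ from the liquid. That is, we take $Q=\mu_C\otimes\nu_{\Lambda\setminus C}$. By eq~\ref{elastic},
\begin{equation}
\av{U_C}_Q\le ns_y-\beta pJ_\mu+mI_{yx}.
\label{step1}
\end{equation}
There are $p=(zn-m)/2$ bonds inside $C$ and $p'=(z(N-n)-m)/2$ bonds outside it. With $\alpha_y=\sum_ay_a\alpha_a$ and $\alpha_x=\sum_ax_a\alpha_a$, eq~\ref{liq} gives
\begin{align}
D(Q\|\nu)&=-S(\mu_C)-S(\nu_{\Lambda\setminus C})+\ln Z+n\alpha_y+(N-n)\alpha_x+pL_\mu+p'L_\nu+mL_{yx},\label{a}\\
Nd_T&=-S(\mu)+\ln Z+N\alpha_y+\tfrac12zNL_\mu,\label{b}\\
0&=-S(\nu)+\ln Z+N\alpha_x+\tfrac12zNL_\nu .\label{c}
\end{align}
From eq~\ref{a}, subtract $n/N$ times eq~\ref{b} and $1-n/N$ times eq~\ref{c}. The entropy terms that remain are nonpositive, by eq~\ref{shearer} applied to $\mu$ on $C$ and to $\nu$ on $\Lambda\setminus C$. Hence
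\begin{equation}
D(Q\|\nu)\le nd_T+m\chi .
\label{step2}
\end{equation}
By eq~\ref{latent}, $\beta pJ_\mu=(n-m/z)(s_y+d_L)/\theta$. Inserting eqs~\ref{step1} and~\ref{step2} into eq~\ref{gibbs} gives the bound on $F(C)$. Summing over shapes and maximizing over $n$ gives the bound on $W$.
\end{proof}

For an ideal liquid $\chi=0$, and eq~\ref{main} is eq~\ref{pure} with $s_a$ replaced by $s_y+d$ and $I_{aa}$ by $I_{yx}$. The barrier of the alloy is therefore at most that of a pure metal with the same entropy of fusion and the same mean contact term. This holds for nuclei of every size and shape, at every supercooling.

We next compare the alloy with its own components, each at the same $\theta$. Define
\begin{equation}
\delta_0=\sum_ay_a\delta_a,\quad \kappa_0=\sum_ay_a\kappa_a,\quad \kappa_E=\frac{s_y}{z\theta},\quad
\lambda=1+\frac d{s_y},\quad \omega=I_{yx}-\sum_ay_aI_{aa},
\end{equation}
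where each $I_{aa}$ in the last sum is that of the pure metal at $\theta T_a$. Thus $\lambda$ is the ratio of the entropies of fusion, and $\omega$ is the excess cost of a crystal--liquid contact in the alloy. A mere difference between the surface terms of the metals, $I_{ab}=I_a$ with $I_a$ constant, gives $\omega=0$. We will assume that
\begin{equation}
\kappa_E\,g_n'(\kappa_0)\le g_n(\kappa_0)\quad\text{for all }n\le n_{\max}.
\label{cond}
\end{equation}
This says that the binding energy lost at the interface does not exceed the interfacial free energy, as expected when the interface lowers the entropy~\cite{Spaepen}. For compact nuclei it reduces to $\sum_ay_aI_{aa}\ge0$.

\begin{theorem}
\label{T2}
Suppose that the liquid is ideal, that $\omega\le0$ and that eq~\ref{cond} holds. Then
\begin{equation}
W\le\lambda\,\W(\delta_0,\kappa_0),\qquad 1\le\lambda\le1+\frac1{s_y}\sum_ay_a\ln\frac1{x_a}.
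\label{ceiling}
\end{equation}
For compact nuclei, $\W(\delta_0,\kappa_0)\le\sum_ay_aW_a$. If the metals share the same $s_a=s$ and $I_{aa}=I$, they share a barrier $W_{\rm pure}$, and the equimolar alloy obeys
\begin{equation}
W\le\Big(1+\frac{\ln q}{s}\Big)W_{\rm pure}.
\label{confusion}
\end{equation}
\end{theorem}

\begin{proof}
Equation~\ref{main} now reads
\begin{equation}
\delta=\lambda\delta_0,\qquad\kappa=\kappa_0+(\lambda-1)\kappa_E+\omega .
\label{scaled}
\end{equation}
We have $0\le d=\sum_ay_a\ln(1/x_a)-S(\mu)/N$ and $S(\mu)\ge0$, which gives the range of $\lambda$. Since $g_n$ is increasing and concave, eq~\ref{cond} implies
\[
g_n(\kappa)\le g_n(\kappa_0)+(\lambda-1)\kappa_Eg_n'(\kappa_0)\le\lambda g_n(\kappa_0).
\]
Hence $g_n(\kappa)-n\delta\le\lambda[g_n(\kappa_0)-n\delta_0]$, and Theorem~\ref{T1} gives the bound on $W$. The statement on compact nuclei follows from the convexity of $\W$. Equation~\ref{confusion} is the case $x_a=1/q$.
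\end{proof}

The constant in eq~\ref{confusion} cannot be lowered. Take $q$ equimolar metals with the same $s$ and $J_{aa}=J$, with no misfit and with $I_{ab}=I$. Let $J_{ab}\to-\infty$ for $a\ne b$, so that they are immiscible in the crystal. A connected nucleus then holds a single species, and
\[
F(C)=ns+(n-1)\ln q-\beta Jp+mI .
\]
For $N\to\infty$ the liquidus satisfies $zJ/2k_BT_L=s+\ln q$. With $\lambda=1+(\ln q)/s$ we obtain exactly
\begin{equation}
W=\W(\lambda\delta_0,\lambda\kappa_E+I)-\ln q .
\label{eutectic}
\end{equation}
For compact nuclei and $I=0$, this is $W=\lambda W_{\rm pure}-\ln q$. The bound is thus met to within $\ln q$ at every supercooling, while $W_{\rm pure}$ diverges as $\theta\to1$. The same example settles the problem for every $I\ge0$.

\begin{corollary}
\label{C1}
Consider all equimolar alloys with an ideal liquid, $s_a=s$, $I_{aa}=I\ge0$ and $\omega\le0$. Let $\phi=\kappa_E/\kappa_0$ and $u=(\ln q)/s$. In the capillarity limit, the supremum over all bond energies, stiffnesses and misfits is
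\begin{equation}
\sup\frac{W}{W_{\rm pure}}=\max\Big\{1,\ \frac{(1+\phi u)^3}{(1+u)^2}\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{T1} and eqs~\ref{cnt} and~\ref{scaled}, the ratio is at most $(1+\phi t)^3/(1+t)^2$, with $t=d/s\in[0,u]$. The derivative of this function has the sign of $3\phi-2+\phi t$, which increases with $t$. The maximum is therefore at $t=0$ or $t=u$. Chemically identical species attain the first value, and eq~\ref{eutectic} attains the second.
\end{proof}

This puts a limit on the idea that more components mean harder nucleation~\cite{Greer}. For an ideal liquid with $\omega\le0$, the barrier at fixed $\theta$ grows at most logarithmically with $q$. If lost binding energy makes up at most half of the interfacial free energy ($\phi\le1/2$), the ratio in Corollary~\ref{C1} cannot exceed one as long as $u\le1+\sqrt5$. For $s=1.1$, this covers up to 35 components.

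Theorem~\ref{T1} also shows how a heat of mixing in the liquid enters. For an equimolar binary alloy, we can write $L_{ab}=\beta K(\tfrac12-\delta_{ab})$ and $\alpha_a=0$, with $\delta_{ab}$ the Kronecker symbol. Let $\psi(\beta)=N^{-1}\ln Z-\ln2$, with $\psi_L$ its value at $T_L$, and let $d^\circ=\ln2-S(\mu)/N\le\ln2$. Then $L_{yx}=0$, $L_\nu=-2\beta\psi'/z$ and $d_T=d^\circ+\psi+zL_\mu/2$. Since $L_\mu$ is proportional to $\beta$, it cancels from eq~\ref{main}, leaving
\begin{equation}
\delta=(s_y+d^\circ)\Big(\frac1\theta-1\Big)+\frac{\psi_L}{\theta}-\psi,\qquad
\kappa=\frac{s_y+d^\circ+\psi_L}{z\theta}+\frac{\beta\psi'}{z}+I_{yx}.
\end{equation}
The only new terms involve $\psi=z(\beta K)^2/16+O((\beta K)^3)$, the free energy gained through short-range order in the liquid. The limit found above is therefore unchanged to first order in the heat of mixing.

We now ask what the nucleus gains by adjusting its composition, for a liquid with any degree of short-range order. Let $G(n;\sigma)=-\ln\sum_{C\in\mathcal S_n}e^{-U_C(\sigma)}$ be the profile when the species are frozen in the arrangement $\sigma$. Let $s_x=\sum_ax_as_a$, and let $I_\nu$ be the average of $I_{\sigma_i\sigma_j}$ on one bond of the liquid. Define $k_BT_0=zJ_\nu/2s_x$. This $T_0$ is the melting point of a crystal that inherits the chemical arrangement of the liquid.

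\begin{theorem}
\label{T3}
For any liquid and every $n$,
\begin{equation}
G(n)\le\av{G(n;\sigma)}_\nu\le g_n(\kappa_*)-n\delta_*,\qquad
\delta_*=s_x\Big(\frac{T_0}{T}-1\Big),\quad\kappa_*=\frac{s_xT_0}{zT}+I_\nu .
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is Jensen's inequality for $e^{-G(n)}=\av{e^{-G(n;\sigma)}}_\nu$. For the second, $G(n;\sigma)$ is a concave and increasing function of the variables $U_C(\sigma)$. Its average is thus at most its value at $\av{U_C}_\nu$. By eq~\ref{elastic}, $\av{U_C}_\nu\le ns_x-\beta pJ_\nu+mI_\nu=\kappa_*m-\delta_*n$.
\end{proof}

At a given temperature, letting the core and the surface choose their composition can therefore only lower the profile. The second inequality shows that the bound still holds, on average, when the species are too slow to rearrange.

Upper bounds can exclude a mechanism, but a lower bound is needed to establish one. We consider a binary alloy of species $A$ and $B$, with an ideal liquid, no misfit and $x=x_B$. The excess costs of an unlike bond in the crystal and across the interface are
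\[
v=\tfrac12\beta(J_{AA}+J_{BB}-2J_{AB}),\qquad w=\tfrac12(I_{AB}+I_{BA}-I_{AA}-I_{BB}).
\]
We also set $h_k=\av{U_C\mid\sigma_k=B}_\nu-\av{U_C\mid\sigma_k=A}_\nu$.

\begin{theorem}
\label{T4}
If $r=\tfrac12z\max(|v|,|w|)<1$, then
\begin{equation}
\av{U_C}_\nu-\frac{\sum_kh_k^2+pv^2+mw^2}{8(1-r)}\le F(C)\le\av{U_C}_\nu .
\end{equation}
\end{theorem}

\begin{proof}
The upper bound is eq~\ref{gibbs} with $Q=\nu$. For the lower bound, let $\xi_k=1-x$ if $\sigma_k=B$ and $\xi_k=-x$ otherwise. These variables are independent with zero mean, and
\[
U_C-\av{U_C}_\nu=\sum_kh_k\xi_k-2\sum_{\av{ij}}w_{ij}\xi_i\xi_j ,
\]
where $w_{ij}$ is $v$ inside $C$, $w$ across the interface and $0$ elsewhere. Hoeffding's lemma~\cite{Hoeffding} states that $\av{e^{t\xi}}\le e^{t^2/8}$ for a centered variable confined to an interval of length one. The right side equals $\av{e^{t\gamma/2}}$ for a standard Gaussian $\gamma$. Our exponent is affine in each $\xi_k$, so we may replace the $\xi_k$ by independent $\gamma_k/2$, one at a time, without decreasing the average.

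Let $M$ be the symmetric matrix with entries $w_{ij}/2$ on bonds and zero elsewhere. Its row sums give $\|M\|\le r$, and the Gaussian integral yields
\[
\ln\av{e^{-U_C+\av{U_C}_\nu}}_\nu\le\tfrac18\,h^{\sf T}(1-M)^{-1}h-\tfrac12\ln\det(1-M).
\]
The first term is at most $\sum_kh_k^2/[8(1-r)]$. For the second, we use $\operatorname{tr}M=0$ and $-\ln(1-t)-t\le t^2/[2(1-r)]$ for $|t|\le r$. It is thus at most $\operatorname{tr}M^2/[4(1-r)]$, and $\operatorname{tr}M^2=(pv^2+mw^2)/2$.
\end{proof}

To isolate the interface, take two metals that are identical in every respect, except that $I_{AB}=I_{BA}=I+w$ while $I_{AA}=I_{BB}=I$. The liquidus is then flat and $v=0$. If $m_k\le z$ is the number of interface bonds at site $k$, we have $h_k=w(1-2x)m_k$ and $\sum_km_k^2\le2zm$. Theorem~\ref{T4} gives
\begin{equation}
\begin{gathered}
\W(\delta_0,\kappa_-)\le W\le\W(\delta_0,\kappa_+),\\
\kappa_+=\kappa_0+2wx(1-x),\qquad \kappa_-=\kappa_+-\frac{w^2\,[1+2z(1-2x)^2]}{8(1-r)}.
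\end{gathered}
\label{hump}
\end{equation}
This determines the barrier at all compositions to first order in $w$, with an explicit error. For small $w>0$, it has a maximum at the equimolar composition.

We finally apply these bounds to CuPd. Here we assume that the lattice model is adequate for this alloy, and we use compact nuclei with $I_{aa}\ge0$. We identify $T_L$ with the melting temperature of $1575$~K used in ref~\citenum{CuPd}, so that $T=1024$~K and $\theta=0.65$. Let $R=W/\max_aW_a$, for which the simulations give $R>2$.

The experimental enthalpies of fusion, $13.26$~kJ/mol for Cu and $16.74$~kJ/mol for Pd~\cite{CRC}, give $s_{\rm Cu}=1.17$ and $s_{\rm Pd}=1.10$. For an ideal liquid with $\omega\le0$, Theorem~\ref{T2} yields
\begin{equation}
R\le1+\frac{\ln2}{1.10}=1.63 .
\end{equation}
This holds whatever the cohesive energies, the misfit and the tendency to demix or order in the crystal. A ratio of two would require an entropy of fusion no larger than $\ln2$. The simulated barriers refer to a whole cell of 4000 atoms. Adding the translational term $\ln4000$ to each of them still leaves a ratio above $1.8$.

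The excess contact cost needed to close the gap follows from eqs~\ref{cnt} and~\ref{scaled}, which give $R\le(\lambda+\omega/\kappa_0)^3/\lambda^2$. Hence $R\ge2$ requires
\begin{equation}
\omega/\kappa_0\ge2^{1/3}\lambda^{2/3}-\lambda\ge0.11\qquad(1\le\lambda\le1.63).
\end{equation}
The simulated nucleus is in fact chemically disordered, with a Pd fraction of $0.55$. If we estimate $d$ by treating the crystal as a random solution of this composition, we find $d=0.005$, and $\omega/\kappa_0$ must be at least about $0.26$.

Theorem~\ref{T3} covers a strongly nonideal liquid. Suppose that there is no excess contact cost, $I_\nu\le\sum_ax_aI_{aa}$. For $T<T_0\le T_L$, eq~\ref{cnt} then gives $R\le[(T_L-T)/(T_0-T)]^2$. For $T_L\le T_0\le3T$ it gives $R\le1$, because $\kappa_*^3/\delta_*^2$ decreases with $T_0$ in that range. A doubling of the barrier would thus need $T_0\le1414$~K, some $160$~K below the reported melting point. This alternative can be tested on the bulk phases alone.

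On the other hand, a small interfacial term is enough. The pure metals have critical nuclei of about 230 atoms and barriers below $37.5$. With $c\approx15$ (the 201-atom truncated octahedron has $m=516$), the classical relation $\kappa_0m=3W$ gives $\kappa_0\approx0.2$. Now take $w=0.12$, or about $10$~meV at $1024$~K. In the capillarity limit, eq~\ref{hump} gives $2.0<R<2.2$ at $x=0.5$, and $R<1.84$ at $x=0.25$ and $x=0.75$. We chose $w$ to match the height of the peak, so this shows that the mechanism suffices and is not a prediction of $w$ for CuPd.

The size of the critical nucleus provides an independent check. In the demixing example of eq~\ref{eutectic} with $I=0$, both $\delta$ and $\kappa$ are multiplied by $\lambda$, so the barrier rises while $n^*$ stays the same. An interfacial excess leaves $\delta$ unchanged, so $n^*$ grows in proportion to the barrier. In the simulations, $n^*$ increases from $223\pm39$ for Cu and $243\pm50$ for Pd to $448\pm45$ for the equimolar alloy. This factor of about $1.9$ agrees with the second mechanism.

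\section{Conclusions}

We have bounded the free energy of crystal nucleation of a lattice alloy, for any number of components and arbitrary interactions, by that of an explicit one-component system. For an ideal liquid without an excess contact cost, and under the condition of eq~\ref{cond}, alloying multiplies the barrier by at most the ratio of the entropies of fusion. For equimolar mixtures the optimal constant is $1+(\ln q)/s$, and it is reached by metals that are immiscible in the crystal. At fixed temperature, adjustments in the composition of the core and surface of the nucleus only lower its free energy.

Within the model, these results revise the explanation proposed for CuPd. The reported doubling of the barrier calls for an excess cost of crystal--liquid contacts, or else for a strongly nonideal liquid with an unexpectedly low $T_0$. About $10$~meV per unlike contact is sufficient, and this mechanism also accounts for the growth of the critical nucleus. The model leaves out diffuse interfaces, stacking disorder and the vibrational entropy of mixing, and its reaction coordinate is the size of the nucleus rather than a global order parameter. Its conclusion for the real alloy therefore remains to be confirmed. The direct test is the planar crystal--liquid free energy of equimolar CuPd, which, in units of $k_BT$ per surface atom, should exceed that of the pure metals by roughly a quarter.

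\end{document}
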